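\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\bk}{\Bbbk}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\tcat}{\operatorname{tcat}}
\newcommand{\gh}{\operatorname{gh}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\head}[1]{\par\vspace{3mm}\noindent{\bf #1}\ }
\newcommand{\done}{\hfill$\Box$\par}

\title{Fibrations and the product formula for rational category}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Rational Lusternik-Schnirelmann category is additive on products. We determine how much of the lower bound survives for fibrations, in terms of an invariant $\tcat B$ of the base.
{\bf Theorem 2}: If $F\to E\to B$ is a fibration of simply connected spaces, $F$ has finite dimensional rational homology and $\pi_*(F)\otimes\Q$ injects into $\pi_*(E)\otimes\Q$, then $\cat_0E\geq\cat_0F+\tcat B$. Over every $B$ of finite type and finite category some such fibration gives equality.
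{\bf Theorem 4}: If the universal cover $\widetilde X$ of $X$ has finite dimensional rational homology and $\pi_1(X)$ has finite rational cohomological dimension $n$, then $\cat X\geq n+\cat_0\widetilde X$.
\end{abstract}

\vspace{5mm}\noindent{\bf AMS Classification}: 55M30, 55P62, 55R05

\vspace{2mm}\noindent{\bf Key words}: Lusternik-Schnirelmann category, fibrations, mapping theorem, depth, ghosts.

\vspace{5mm}

All spaces are pointed, path connected and of CW homotopy type. Homology has coefficients in a field $\bk$, and a space has {\sl finite type} if each homology group is finite dimensional. Category is normalized to be $0$ on a point. If $X$ is simply connected, $\cat_0X$ is the category of its rationalization and $L_X$ is its rational homotopy Lie algebra. Whenever these occur, $\bk=\Q$.

The {\sl grade} of a graded module $S$ over a graded algebra $H$ is $\inf\{i:\Ext^i_H(S,H)\neq0\}$, and $\depth L$ is the grade of the trivial $UL$-module.

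Consider a fibration
$$F\stackrel{j}{\longrightarrow}E\stackrel{p}{\longrightarrow}B$$
of simply connected spaces of finite type. If $\pi_*(j)\otimes\Q$ is injective, as happens when $p$ has a section, the mapping theorem of F\'elix and Halperin \cite{FH} gives
$$\cat_0E\geq\cat_0F\,.\eqno{(1)}$$
For the trivial fibration, F\'elix, Halperin and Lemaire \cite{FHL} prove
$$\cat_0(F\times B)=\cat_0F+\cat_0B\,.\eqno{(2)}$$
When $B$ is a sphere this is the rational Ganea conjecture, established by Jessup \cite{J1} and Hess \cite{Hess}.

Call the fibration {\sl admissible} if $\pi_*(j)\otimes\Q$ is injective and $\dim H_*(F;\Q)<\infty$. If either condition is dropped the base may contribute nothing, as the maps $S^7\to S^4$ and $S^3\vee S^3\to S^3$ show. Thus (1) and (2) leave the following

\head{Problem:} Given $B$, find the largest $c$ such that $\cat_0E\geq\cat_0F+c$ for all admissible fibrations over $B$.

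\vspace{3mm}
Clearly $0\leq c\leq\cat_0B$. The closest earlier work is that of Jessup \cite{J2}. Under nilpotence conditions on the holonomy, he improves (1) by a term counting odd dimensional homotopy classes of the base. Further estimates are in \cite{CFJP}. We know of no earlier determination of $c$ for a general base.

We solve the problem for every $B$ of finite type and finite rational category. The lower bounds extend to other fields, to bases with a fundamental group, and to fibres whose homology grows polynomially.

The answer is expressed in terms of local systems. Let $D(X)$ be the derived category of local systems of $\bk$-chain complexes on $X$, or equivalently of differential graded $C_*(\Omega X)$-modules. Its morphism groups are written $[M,N]$. It is a tensor triangulated category whose unit is the constant system $\bk$. For a map $f$ the functor $f^*$ preserves tensor products and has a left adjoint $f_!$ and a right adjoint $f_*$. These satisfy base change, and $f_!M\otimes N\cong f_!(M\otimes f^*N)$; see \cite{ABG}.

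If $x$ is the inclusion of the base point then $H(M)=H_*(x^*M)$ is an $H_*(\Omega X)$-module. We call $M$ {\sl finite} if $\dim H(M)<\infty$. In that case $[M,N]=[\bk,M^\vee\otimes N]$, where $M^\vee$ is the dual system. The systems $x_!V$, with $V$ a graded vector space, are called {\sl free}. A morphism $\varphi$ is a {\sl ghost} if $H(\varphi)=0$. An {\sl $n$-ghost} is a composite of $n$ ghosts, and every morphism is a $0$-ghost. Pullbacks of ghosts are ghosts, and the tensor product of an $m$-ghost and an $n$-ghost is an $(m+n)$-ghost.

For $f:Y\to X$, let $\gh f$ be the supremum of the $n$ for which some $n$-ghost $\alpha:\bk\to N$ in $D(X)$ has $f^*\alpha\neq0$. Put $\gh X=\gh(\mathrm{id}_X)$. This is a form of module category (compare \cite{SS}, \cite{Kur}). We check below that $\gh X\leq\cat X$, and that $\gh X=\cat_0X$ when $\bk=\Q$ and $X$ is simply connected of finite type.

\head{Definition:} The {\sl twisted category} $\tcat B$ is the supremum of the $n$ with the following property: for every finite $M$ in $D(B)$ and every $\beta:M\to\bk$ with $H(\beta)\neq0$, there is an $n$-ghost $\gamma:\bk\to N$ with $\gamma\beta\neq0$.

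\vspace{3mm}
Our lower bounds come from multiplying a ghost that is seen by the fibre with a ghost from the base. The simplest instance is

\head{Theorem 1.} {\sl Let $F\stackrel{j}{\to}E\stackrel{p}{\to}B$ be a fibration over an arbitrary base, with $F$ simply connected and $\dim H_*(F)<\infty$. If $D(B)$ contains a non-zero $n$-ghost $\gamma:\bk\to W$ with $W$ free, then
$$\gh E\geq\gh j+n\,.$$}

\noindent{\bf proof:} Let $\alpha:\bk\to N$ be an $m$-ghost on $E$ with $j^*\alpha\neq0$, and let $\tilde\alpha:\bk\to p_*N$ be its adjoint. Then $x^*\tilde\alpha:\bk\to C^*(F;j^*N)$ is non-zero, hence split injective. If $W=x_!V$, it follows that $\tilde\alpha\otimes W=x_!(x^*\tilde\alpha\otimes V)$ is split injective. Thus $(\tilde\alpha\otimes W)\gamma\neq0$.

The minimal semifree resolution of $\bk$ over $C_*(\Omega F)$ is generated by $H_*(F)$, so $C^*(F;-)$ preserves direct sums. By base change, $p_*N\otimes W\to p_*(N\otimes p^*W)$ is therefore an isomorphism. It carries $(\tilde\alpha\otimes W)\gamma$ to the adjoint of $\alpha\otimes p^*\gamma$. So this $(m+n)$-ghost is non-zero. \done

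\vspace{3mm}
The Problem is answered by the next two theorems.

\head{Theorem 2.} {\sl Let $B$ be simply connected of finite type, with $\cat_0B<\infty$.
\begin{enumerate}
\item[(i)] Every admissible fibration over $B$ satisfies
$$\cat_0E\geq\cat_0F+\tcat B\,.$$
\item[(ii)] Equality holds for some admissible fibration over $B$, which may be chosen with a section and with a formal fibre.
\end{enumerate}}

\head{Theorem 3.} {\sl Let $B$ be as in Theorem 2.
\begin{enumerate}
\item[(i)] $\depth L_B\leq\tcat B\leq\cat_0B$.
\item[(ii)] If $B$ is coformal then $\tcat B=\cat_0B$.
\item[(iii)] If $B$ is elliptic then $\tcat B=\dim\pi_{\rm odd}(B)\otimes\Q$.
\end{enumerate}}

Thus over a coformal base the whole of the lower bound in (2) survives. Over $\mathbb{C}P^n$, whose category is $n$, the best constant is $1$. Theorem 1 also gives a bound involving the fundamental group.

\head{Theorem 4.} {\sl Suppose the universal cover $\widetilde X$ of $X$ has finite dimensional rational homology, and $\pi_1(X)$ has finite cohomological dimension $n$ over $\Q$. Then
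$$\cat X\geq n+\cat_0\widetilde X\,.$$}

For infinite fibres we use two invariants of F\'elix, Halperin and Thomas \cite{poly}. If $S$ is non-negatively graded, ${\rm polybd}\,S$ is the least integer $d\geq0$ (or $\infty$) with $\dim S_{\leq r}=O(r^d)$. The {\sl polydepth} of a graded algebra is the minimum of ${\rm grade}\,S+{\rm polybd}\,S$ over its modules $S$.

\head{Theorem 5.} {\sl Over any field, a fibration of simply connected spaces of finite type satisfies
$$\gh j+{\rm polydepth}\,H_*(\Omega B)\leq\gh E+{\rm polybd}\,H_*(F)\,.$$}

\noindent{\bf Remark.} Theorem 1 of \cite{poly}, which rests on \cite{grade}, bounds the polydepth by $\cat p+{\rm polybd}\,H_*(F)$. The new feature of Theorem 5 is the term $\gh j$. Estimates like Theorem 4 for products with a torus are due to Oprea and Strom \cite{OS}. For an elliptic base the inequality in Theorem 2 is of Jessup's type, and our contribution is that it cannot be improved.

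\section{Properties of ghosts}

Lemma 1 is the standard ghost formalism of Kelly \cite{Kel} and Christensen \cite{Chr}. Put $A=x_!\bk$ and define $I$ by the triangle $A\to\bk\stackrel{\iota}{\to}I$. Write $\iota^n:\bk\to I^n$ for the $n$th tensor power of $\iota$, and $G_n$ for its fibre. For any $M$ put $M_n=I^n\otimes M$. There are triangles
$$A\otimes M_n\stackrel{\varepsilon}{\longrightarrow}M_n\longrightarrow M_{n+1}\stackrel{\partial}{\longrightarrow}\Sigma A\otimes M_n\,.\eqno{(3)}$$
Here $A\otimes M_n=x_!x^*M_n$ is free and $H(\varepsilon)$ is surjective. A free system $W$ has free homology, and $[W,Z]={\rm Hom}_{H_*(\Omega X)}(H(W),H(Z))$.

Hence $H(M_n)$ is, up to a shift, an $n$th syzygy of $H(M)$. A homomorphism $u:H(M_n)\to S$ thus determines a class $[u]\in\Ext^n(H(M),S)$. For $n\geq1$ this class is zero exactly when $u$ factors through $H(\partial)$.

A system has {\sl length} $\leq n$ if it is obtained from $0$ by $n$ successive extensions by free systems.

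\head{Lemma 1.} {\sl
\begin{enumerate}
\item[(i)] A morphism $M\to Z$ is an $n$-ghost if and only if it factors through $M\to M_n$.
\item[(ii)] $G_n\otimes M$ has length $\leq n$.
\item[(iii)] Every $n$-ghost whose source has length $\leq n$ is zero.
\item[(iv)] If $r\geq0$ and $\Ext^i(H(M),H(Z))=0$ for all $i>r$, then every $(r+1)$-ghost $M\to Z$ is an $n$-ghost for all $n$.
\end{enumerate}}

\noindent{\bf proof:} The maps $M_i\to M_{i+1}$ are ghosts. A ghost vanishes on any free system, so by (3) a ghost out of $M_i$ factors through $M_{i+1}$. Induction gives (i) and (iii). The octahedral axiom gives triangles $G_i\to G_{i+1}\to A\otimes I^i$, whence (ii).

For (iv), suppose the morphism extends to $\varphi:M_i\to Z$ with $i>r$. Since $[H(\varphi)]=0$, we have $H(\varphi)=H(\psi\partial)$ for some $\psi$. Then $\varphi-\psi\partial$ is another extension. It is a ghost, and so it extends to $M_{i+1}$. \done

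\vspace{3mm}
By (i), only the ghosts $\iota^n$ need be considered in the definitions of $\gh$ and $\tcat$.

\head{Lemma 2.} {\sl
\begin{enumerate}
\item[(i)] $\gh X\leq\cat X$.
\item[(ii)] If $j:F\to E$ makes $H_*(\Omega E)$ a free $H_*(\Omega F)$-module then $\gh j=\gh F$.
\end{enumerate}}

\noindent{\bf proof:} (i) If $\cat X\leq n$ then the Ganea fibration $g$ has a section \cite{CLOT}. Here $g$ is the fibrewise join of $n+1$ copies of the path fibration. A fibrewise join is the homotopy pushout of the projections from the fibre product, so the cofibre of $g_!\bk\to\bk$ is $\iota^{n+1}:\bk\to I^{n+1}$. The section splits $g_!\bk\to\bk$, and so $\iota^{n+1}=0$.

(ii) The ghost $j^*\iota_E$ factors through $\iota_F$. The system $j^*A_E$ has free homology and so is free. Hence $\iota_F$ vanishes on it, and factors through $j^*\iota_E$. Now take tensor powers. \done

\vspace{3mm}
The hypothesis of (ii) holds for a universal cover. By the Milnor-Moore and Poincar\'e-Birkhoff-Witt theorems it also holds over $\Q$ for the fibre of an admissible fibration.

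\head{Proposition 1.} {\sl Let $B$ be simply connected of finite type, and let $\beta:M\to\bk$ in $D(B)$ satisfy $H(\beta)\neq0$. If ${\rm grade}\,H(M)\geq n$ then $\iota^n\beta\neq0$.}

\head{proof:} We may assume $n\geq1$. Write $T^i=\Ext^i(H(M),-)$. Each $H(A\otimes I^a)$ is free, bounded below and of finite type. It is therefore a product of shifts of $H_*(\Omega B)$, and $T^i$ vanishes on it for $i<n$. Hence $T^0H(I^a)=0$ for $a\geq1$, and the connecting maps
$$T^iH(I^a)\longrightarrow T^{i+1}H(I^{a+1})$$
are injective for $i<n$ and bijective for $i<n-1$.

Put $\theta=I^n\otimes\beta:M_n\to I^n$. Up to sign, $[H(\theta)]$ is the image of $H(\beta)$ under $n$ connecting maps. Thus
$$[H(\theta)]\neq0\qquad\mbox{and}\qquad T^iH(I^n)=0\,,\quad i<n\,.\eqno{(4)}$$

Let $\theta_i$ be the restriction of $\theta$ to $M_i$, so that $\theta_0=\iota^n\beta$. Suppose $\theta_0=0$, and let $i<n$ be the largest index with $\theta_i=0$. Then $\theta_{i+1}=\psi\partial$ for some $\psi:\Sigma A\otimes M_i\to I^n$. By the first part of (4), $i+1<n$. So $\theta_{i+1}$ is a ghost, and $H(\psi)=u\circ H(\Sigma\varepsilon)$ for some $u:H(\Sigma M_i)\to H(I^n)$.

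By the second part of (4), $[u]=0$. Thus $u$ is zero or factors through $H(\Sigma\partial)$, and in either case $u=H(\chi)$ for a morphism $\chi$. As the source of $\psi$ is free, $\psi=\chi\circ\Sigma\varepsilon$. But then $\theta_{i+1}=\psi\partial=0$, a contradiction. \done

\section{Lower bounds}

\noindent{\bf Proposition 2.} {\sl Let $F\stackrel{j}{\to}E\stackrel{p}{\to}B$ be a fibration of simply connected spaces of finite type, and let $0\leq m\leq\gh j$ be an integer. There is a morphism $\beta:M\to\bk$ in $D(B)$ such that
\begin{enumerate}
\item[(i)] $H(\beta)\neq0$;
\item[(ii)] $H(M)$ has a finite filtration whose quotients are shifts of subquotient modules of $H_*(F)$;
\item[(iii)] if $\iota^n\beta\neq0$ then $\gh E\geq m+n$.
\end{enumerate}}

\noindent{\bf proof:} The system $I_E^m$ is bounded below and of finite type. It is the homotopy limit of its Postnikov truncations $N(r)$, which are finite. The groups $H^{-1}(F;j^*N(r))$ are finite dimensional, so their $\lim^1$ vanishes. Hence the non-zero class $j^*\iota_E^m$ survives in some $H^0(F;j^*N(r))$. This gives an $m$-ghost $\alpha:\bk\to N$ with $N$ finite and $j^*\alpha\neq0$.

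Put $M=p_!N^\vee$, and let $\beta$ be adjoint to $\alpha^\vee:N^\vee\to\bk=p^*\bk$. Then $H(\beta):H_*(F;j^*N^\vee)\to\bk$ is evaluation of the class $j^*\alpha$. This proves (i).

Since $E$ is simply connected, $N^\vee$ is a finite iterated extension of shifts of $\bk$. So $M$ is such an extension of shifts of $p_!\bk$, whose homology is $H_*(F)$. The long exact homology sequences give (ii).

Finally, under the bijections
$$[p_!N^\vee,I^n]=[N^\vee,p^*I^n]=[\bk,N\otimes p^*I^n]$$
the morphism $\iota^n\beta$ corresponds to the $(m+n)$-ghost $\alpha\otimes p^*\iota^n$. This proves (iii). \done

\head{Corollary 1.} {\sl If in addition $\dim H_*(F)<\infty$, then $\gh E\geq\gh j+\tcat B$.}

\head{proof:} By (ii), $M$ is finite. \done

\head{proof of Theorem 5:} We may assume that $d={\rm polybd}\,H_*(F)$ is finite. Since $\gh j\leq\gh E$, we may also assume that the polydepth is at least $d$. Let $n\geq0$ satisfy $n+d\leq{\rm polydepth}\,H_*(\Omega B)$. Each subquotient of $H_*(F)$ has polynomial bound at most $d$, and hence grade at least $n$. For $M$ as in Proposition 2 it follows that ${\rm grade}\,H(M)\geq n$. Proposition 1 gives $\iota^n\beta\neq0$, and so $\gh E\geq m+n$. \done

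\section{Proof of Theorems 2 and 4}

From now on $\bk=\Q$. Let $B$ be simply connected of finite type, with minimal Sullivan model $(\Lambda V,d)$; we refer to \cite{RHT} for these models. Let $D(\Lambda V)$ be the derived category of differential graded $\Lambda V$-modules. We use the theorem of Hess \cite{Hess} in the following form: $\cat_0B\leq n$ if and only if $\Lambda V\to\Lambda V/\Lambda^{>n}V$ has a retraction in $D(\Lambda V)$. Equivalently, the inclusion $\Lambda^{>n}V\to\Lambda V$ is zero in $D(\Lambda V)$.

The derived endomorphism algebra of the constant system is $C^*(B)\simeq\Lambda V$. So $\Gamma={\rm RHom}(-,\Q)$ is a contravariant exact functor from $D(B)$ to $D(\Lambda V)$, with $\Gamma(\Q)=\Lambda V$. It sends free systems to {\sl trivial} modules, that is, to modules on which $\Lambda V$ acts through its augmentation.

\head{Lemma 3.} {\sl If $Z$ has length $\leq n$ then every morphism $\Lambda^{\geq a}V\to\Gamma(Z)$ in $D(\Lambda V)$, of any degree, vanishes on $\Lambda^{\geq a+n}V$.}

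\head{proof:} By induction on $n$ it is enough to show that a morphism from $\Lambda^{\geq a}V$ to a trivial module vanishes on $\Lambda^{\geq a+1}V$. Let $\Lambda V\otimes\Lambda U$ be the acyclic closure of $\Lambda V$. It is a semifree resolution of $\Q$, so by adjunction we must show that
$$H(\Lambda^{\geq a+1}V\otimes\Lambda U)\longrightarrow H(\Lambda^{\geq a}V\otimes\Lambda U)$$
is zero.

Write $d=d_1+d_2+\cdots$, where $d_i$ raises word length in $V$ by $i$. The linear part of $d_1$ is an isomorphism $U\to V$, so $H(\Lambda V\otimes\Lambda U,d_1)=\Q$. If the lowest component of a cocycle has word length $s\geq1$, that component is thus $d_1y$ with $y$ of word length $s-1$. Subtract $dy$ and repeat. The process stops for degree reasons. \done

\head{Corollary 2.} {\sl $\gh B=\cat_0B$.}

\head{proof:} Rationalization does not change $D(B)$, so $\gh B\leq\cat_0B$ by Lemma 2. If $\iota^{n+1}=0$ then $\Q$ is a retract of $G_{n+1}$, and $\Lambda V$ is a retract of $\Gamma(G_{n+1})$. By Lemma 3 the inclusion $\Lambda^{>n}V\to\Lambda V$ is zero, and so $\cat_0B\leq n$. \done

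\head{proof of Theorem 4:} Put $\pi=\pi_1(X)$ and consider the fibration $\widetilde X\to X\to K(\pi,1)$. Here $D(K(\pi,1))$ is the derived category of $\Q\pi$-modules. Since $H^n(\pi;-)$ is non-zero and right exact, $H^n(\pi;W)\neq0$ for some free module $W$. A non-zero class $\Q\to\Sigma^nW$ is a Yoneda product of $n$ classes of degree one, and so is an $n$-ghost. Now apply Theorem 1, Lemma 2 and Corollary 2. \done

\head{proof of Theorem 2:} Part (i) follows from Corollary 1, Lemma 2(ii) and Corollary 2.

For (ii) put $b=\cat_0B$ and $t=\tcat B$. Taking $\beta$ to be the identity of $\Q$ shows that $t\leq b$. We start from a truncated polynomial algebra over $\Lambda V$, and enlarge its upper half so that multiplication of $\Lambda^{>t}V$ into that half becomes null homotopic.

\head{Step 1: a module.} Choose a finite $M$ and $\beta:M\to\Q$ with $H(\beta)\neq0$ and $\iota^{t+1}\beta=0$. Since $M$ is a finite iterated extension of shifts of $\Q$, the module $\Gamma(M)$ has a minimal semifree model
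$$R=\Lambda V\otimes Y\,,\qquad\dim Y<\infty\,.$$
Represent $\Gamma(\beta):\Lambda V\to R$ by $a\mapsto ae$, where $e$ is a cocycle of degree $0$. As $H(\beta)\neq0$, the map $A\to\Q$ factors through $\beta$. So the augmentation of $\Lambda V$ factors through $\Gamma(\beta)$, and $e$ has non-zero image in $Y$. Thus $e$ is part of a $\Lambda V$-basis of $R$.

The following hold in $D(\Lambda V)$:
\begin{enumerate}
\item[(a)] the inclusion $\Lambda^{>b}V\to\Lambda V$ is zero;
\item[(b)] the map $\Lambda^{>t}V\to R$, $a\mapsto ae$, is zero;
\item[(c)] every morphism $\Lambda^{>b}V\to R$, of any degree, vanishes on $\Lambda^{>2b+1}V$.
\end{enumerate}
Indeed, (a) says that $\cat_0B\leq b$. The other two follow from Lemma 3, because $\beta$ factors through $G_{t+1}$ and $M$ is a retract of $G_{b+1}\otimes M$.

\head{Step 2: the fibration.} Put $K=2b+2$ and $m=2K-1$. Let $w$ be a symbol of positive even degree, so large that $Rw^K$ lies in degrees $\geq2$. Set
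$$C=\bigoplus_{0\leq i<K}\Lambda V\,w^i\ \oplus\bigoplus_{K\leq i\leq m}R\,w^i\,,\qquad dw=0\,,$$
and call $i$ the {\sl weight}. Identify $\Lambda V$ with $\Lambda V e\subset R$. Multiply by means of the product in $\Lambda V$ and its action on $R$, setting all terms of weight $>m$ equal to zero. No product of two elements of $R$ is needed, since $2K>m$. So $C$ is a commutative cochain algebra of finite type, semifree over $\Lambda V$, with $C^0=\Q$ and $C^1=0$.

The inclusion $\Lambda V\to C$ is therefore a model of a fibration $E\to B$, whose fibre $F$ has model $\Q\otimes_{\Lambda V}C$. Projection onto weight $0$ provides a section. The algebra $\Q\otimes_{\Lambda V}C$ is finite dimensional, and its differential is zero because $R$ is minimal. In it $w^m\neq0$, while any product of $m+1$ elements of positive degree vanishes for weight reasons. Hence the fibration is admissible, $F$ is formal and
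$$\cat_0F=m\,.$$
By (i) it remains to prove that $\cat_0E\leq m+t$.

\head{Step 3: an ideal.} The ideal $w^KC=\bigoplus_{K\leq i\leq m}\Lambda V e\,w^i$ is a direct summand of $C$ as a graded $\Lambda V$-module. For $n\geq b$ consider the differential ideals
$$J_n=\Lambda^{>n}V\cdot C+\Lambda^{>t}V\cdot w^KC\,.$$
We claim that
$$(C^+)^{m+t+1}\subset J_{2b+1}\,.\eqno{(5)}$$

Take a non-zero product of $m+t+1$ elements of $C^+$, each homogeneous for the weight. Suppose $s$ of them have positive weight. Then $s\leq m$, and the other factors lie in $\Lambda^+V$. If $s\leq K$ there are at least $K=2b+2$ of these other factors, so the product is in $\Lambda^{>2b+1}V\cdot C$. If $s>K$ then no factor has weight $\geq K$, since the total weight is less than $2K$. So the product of the $s$ factors is in $w^KC$, and there are at least $t+1$ others. This proves (5).

\head{Step 4: a null homotopy.} We show that the inclusion $J_{2b+1}\to C$ is zero in the derived category of $C$-modules. It suffices to do so in the derived category of weight graded modules, whose morphism groups we denote by $[\,,\,]_C$.

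Let $S$ be a differential graded $\Lambda V$-module, placed in weight $0$. Then, naturally in $S$ and in all degrees,
$$[S\otimes_{\Lambda V}C,C]_C=[S,\Lambda V]_{\Lambda V}\,,\qquad
[S\otimes_{\Lambda V}w^KC,C]_C=[S,R]_{\Lambda V}\,.\eqno{(6)}$$
The first equality is adjunction, since $C$ is semifree over $\Lambda V$. For the second, let $C'$ be the free $C$-module on one generator with the degree and weight of $w^K$. Adjunction gives the formula with $C'$ in place of $w^KC$. The surjection $C'\to w^KC$ is bijective in weights $\leq m$. A module concentrated in weights $>m$ has a semifree resolution in those weights, and so has no non-zero morphisms to any shift of $C$. This proves (6).

Since $w^KC$ is a direct summand of $C$ and $n\geq t$, there is an exact sequence
$$0\to\Lambda^{>n}V\cdot w^KC\to\Lambda^{>n}V\cdot C\ \oplus\ \Lambda^{>t}V\cdot w^KC\to J_n\to0\,.$$
With (6) it yields an exact sequence
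$$[\Lambda^{>n}V,R]^{-1}_{\Lambda V}\to[J_n,C]_C\to[\Lambda^{>n}V,\Lambda V]_{\Lambda V}\oplus[\Lambda^{>t}V,R]_{\Lambda V}\,,$$
natural in $n$, whose first term consists of the morphisms of degree $-1$. By (a) and (b) the inclusion $J_b\to C$ maps to zero on the right. So it comes from an element $\delta$ on the left. By (c), $\delta$ vanishes on $\Lambda^{>2b+1}V$. Hence the inclusion $J_{2b+1}\to C$ is zero.

\vspace{2mm}
Finally, let $\Lambda Z\stackrel{\simeq}{\to}C$ be a minimal Sullivan model. By (5) it sends $\Lambda^{>m+t}Z$ into $J_{2b+1}$. So $\Lambda^{>m+t}Z\to\Lambda Z$ is zero in $D(\Lambda Z)$, and the theorem of Hess gives $\cat_0E\leq m+t$. \done

\section{Computing the twisted category}

In this section $B$ is simply connected of finite type, and $\cat_0B<\infty$.

\head{Proposition 3.} {\sl
\begin{enumerate}
\item[(i)] If there is a non-zero $n$-ghost from $\Q$ to a free system then $\tcat B\geq n$.
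\item[(ii)] Suppose $H^*(B;\Q)$ is a Poincar\'e duality algebra with top degree $d$. If $\tcat B\geq n$ then there is a non-zero $n$-ghost $\Q\to\Sigma^dA$.
\end{enumerate}}

\noindent{\bf proof:} (i) Let $\gamma:\Q\to W$ be the ghost, and let $\beta:M\to\Q$ be as in the Definition. As in the proof of Theorem 1, $\beta^\vee\otimes W$ is split injective. So $(\beta^\vee\otimes W)\gamma$ is non-zero, and it corresponds by duality to $\gamma\beta$.

(ii) Cap product with the fundamental class gives a natural map $H^i(B;Z)\to H_{d-i}(B;Z)$. It is an isomorphism for constant systems, hence for all finite systems. Since $H_*(B)$ is finite dimensional, each side is unchanged when $Z$ is replaced by a high enough Postnikov truncation. So the map is an isomorphism whenever $Z$ is bounded below and of finite type.

Let $A(r)$ be the Postnikov truncations of $A$. They are finite, and the homotopy colimit of the $A(r)^\vee$ is $A^\vee$. Thus for such $Z$,
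$$\varinjlim_r\,[A(r),Z]=\varinjlim_r\,H_d(B;A(r)^\vee\otimes Z)=H_d(B;A^\vee\otimes Z)\,.$$
The dual of this vector space is $[A^\vee\otimes Z,\Sigma^d\Q]=[Z,\Sigma^dA]$, because $A$ has finite type.

The augmentations $\beta_r:A(r)\to\Q$ are compatible, and by hypothesis $\iota^n\beta_r\neq0$ for all $r$. So $\iota^n$ induces a non-zero map of the direct limits. Dually, the restriction $[I^n,\Sigma^dA]\to[\Q,\Sigma^dA]$ is non-zero. \done

\head{proof of Theorem 3:} (i) If $M$ is finite then $H(M)$ is a finite iterated extension of shifts of the trivial $UL_B$-module. So its grade is at least $\depth L_B$, and Proposition 1 gives the first inequality. The second was noted in the proof of Theorem 2.

(ii) Here $C_*(\Omega B)\simeq(UL_B,0)$. The system $\Q$ corresponds to the total complex of the minimal free resolution $P=\{P_i\}$ of $\Q$ over $UL_B$. Each projection $P/P_{<i}\to P/P_{<i+1}$ is a ghost. Applying $\Q\otimes_{UL_B}-$ shows that the $n$-ghost $P\to P/P_{<n}$ is non-zero if $P_n\neq0$. Since $\gh B$ is finite, there is a largest $n$ with $P_n\neq0$. Then $P/P_{<n}$ is free, so $\tcat B\geq n$ by Proposition 3(i). On the other hand $P$ has length $\leq n+1$, so $\cat_0B=\gh B\leq n$ by Lemma 1(iii).

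(iii) Put $L=L_B$ and $r=\dim L_{\rm even}=\dim\pi_{\rm odd}(B)\otimes\Q$. Then $\Ext^i_{UL}(\Q,UL)$ is non-zero exactly for $i=r$ (cf.\ \cite{FHJLT}). To see this, take $z\neq0$ of top degree in $L$. It is central, and $\Ext_{U(\Q z)}(\Q,UL)$ is a shift of $U(L/\Q z)$. It lies in degree $1$ if $z$ is even and in degree $0$ if $z$ is odd. The Hochschild-Serre spectral sequence and induction on $\dim L$ give the claim.

By (i), $\tcat B\geq r$. An elliptic space satisfies Poincar\'e duality \cite{Hal}. If $\tcat B>r$, Proposition 3(ii) would therefore give a non-zero $(r+1)$-ghost $\Q\to\Sigma^dA$. By Lemma 1(iv) this would be an $n$-ghost for all $n$, which contradicts $\gh B<\infty$. \done

\head{Proposition 4.} {\sl If $B$ and $B'$ are simply connected, with finite dimensional rational homology, then
$$\tcat(B\times B')=\tcat B+\tcat B'\,.$$}

\noindent{\bf proof:} Take the product of fibrations over $B$ and $B'$ that give equality in Theorem 2. By (2) and Theorem 2(i), the left hand side is at most the right.

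Conversely, choose $F\to E\to B\times B'$ with a section and giving equality. Then $E\to B$ has a section. Its fibre $E'$ fibres over $B'$, with a section and with fibre $F$. Both fibrations are admissible, so
$$\cat_0E\geq\cat_0E'+\tcat B\geq\cat_0F+\tcat B'+\tcat B\,.$$
This is the opposite inequality. \done

\head{Example 1.} Let $B=\mathbb{C}P^n\times(S^3\vee(S^3)^r)$, with $n,r\geq2$. The first factor is elliptic and the second is coformal, and both have depth $1$. Hence
$$\depth L_B=2\,,\qquad\tcat B=r+1\,,\qquad\cat_0B=r+n\,.$$
So both gaps in Theorem 3(i) can be arbitrarily large.

\head{Example 2.} Let $p:(S^3\vee S^3)^d\times(S^3)^{r-d}\to(S^3)^r$ collapse one sphere in each wedge. Its homotopy fibre is a product of $d$ copies of $S^3\vee S^5\vee S^7\vee\cdots$. As $p$ has a section, $\gh j=d$. Also ${\rm polybd}\,H_*(F)=d$ and $\gh E=r$. The polydepth of $H_*(\Omega B)$ is $r$, by Proposition 2 of \cite{poly}. So equality holds in Theorem 5 for all $0\leq d\leq r$.

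\begin{thebibliography}{99}

\bibitem{ABG} M. Ando, A. Blumberg and D. Gepner, Parametrized spectra, multiplicative Thom spectra and the twisted Umkehr map, {\sl Geom. Topol.} 22 (2018).

\bibitem{Chr} J. D. Christensen, Ideals in triangulated categories: phantoms, ghosts and skeleta, {\sl Adv. Math.} 136 (1998).

\bibitem{CLOT} O. Cornea, G. Lupton, J. Oprea and D. Tanr\'e, {\sl Lusternik-Schnirelmann Category}, Amer. Math. Soc., 2003.

\bibitem{CFJP} M. Cuvilliez, Y. F\'elix, B. Jessup and P.-E. Parent, Rational LS category of fibrations, {\sl J. Pure Appl. Algebra} 174 (2002).

\bibitem{FH} Y. F\'elix and S. Halperin, Rational L.-S. category and its applications, {\sl Trans. Amer. Math. Soc.} 273 (1982).

\bibitem{FHJLT} Y. F\'elix, S. Halperin, C. Jacobsson, C. L\"ofwall and J.-C. Thomas, The radical of the homotopy Lie algebra, {\sl Amer. J. Math.} 110 (1988).

\bibitem{FHL} Y. F\'elix, S. Halperin and J.-M. Lemaire, The rational LS category of products and of Poincar\'e duality complexes, {\sl Topology} 37 (1998).

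\bibitem{grade} Y. F\'elix, S. Halperin and J.-C. Thomas, The category of a map and the grade of a module, {\sl Israel J. Math.} 78 (1992).

\bibitem{RHT} Y. F\'elix, S. Halperin and J.-C. Thomas, {\sl Rational Homotopy Theory}, Springer, 2001.

\bibitem{poly} Y. F\'elix, S. Halperin and J.-C. Thomas, Graded Lie algebras with finite polydepth, {\sl Ann. Sci. \'Ecole Norm. Sup.} 36 (2003).

\bibitem{Hal} S. Halperin, Finiteness in the minimal models of Sullivan, {\sl Trans. Amer. Math. Soc.} 230 (1977).

\bibitem{Hess} K. Hess, A proof of Ganea's conjecture for rational spaces, {\sl Topology} 30 (1991).

\bibitem{J1} B. Jessup, Rational L-S category and a conjecture of Ganea, {\sl J. Pure Appl. Algebra} 65 (1990).

\bibitem{J2} B. Jessup, Holonomy-nilpotent fibrations and rational Lusternik-Schnirelmann category, {\sl Topology} 34 (1995).

\bibitem{Kel} G. M. Kelly, Chain maps inducing zero homology maps, {\sl Proc. Cambridge Philos. Soc.} 61 (1965).

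\bibitem{Kur} K. Kuribayashi, The ghost length and duality on the chain and cochain type levels, {\sl Homology Homotopy Appl.} 18 (2016).

\bibitem{OS} J. Oprea and J. Strom, Mixing categories, {\sl Proc. Amer. Math. Soc.} 139 (2011).

\bibitem{SS} H. Scheerer and M. Stelzer, Fibrewise infinite symmetric products and M-category, {\sl Bull. Korean Math. Soc.} 36 (1999).

\end{thebibliography}

\end{document}
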